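\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Lbar}{{\overline L}}
\newcommand{\Ebar}{{\overline E}}
\newcommand{\Cbar}{{\overline C}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
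\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\N}{N}

\title{All of the two torsion in the Brauer group of a hyperelliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every hyperelliptic curve $y^2=cf(x)$ over every field of characteristic not $2$, we give generators and relations for the $2$-torsion in the Brauer group modulo constant algebras. The generators are built from Clifford algebras of orthogonal involutions. This extends a construction of Creutz and Viray, which we show produces exactly the classes fixed by the hyperelliptic involution. Over local and global fields, and in even genus over any field, we write every $2$-torsion Brauer class, up to a constant, as an explicit product of quaternion algebras. We also show that, in general, the degrees of the generators cannot be bounded in terms of the genus.
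\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $K$ be a field in which $2\neq0$, and let $\pi\colon C\to\PP^1$ be a double cover by a smooth projective curve of genus $g\ge1$ over $K$. Write $\iota$ for the hyperelliptic involution and $\Br_0C$ for the image of $\Br K$ in the Brauer group $\Br C$. Our aim is to exhibit an algebra in each class of $(\Br C/\Br_0C)[2]$ and to find all relations among these algebras. Presentations of this kind were given for elliptic curves in \cite{CG}, and for curves with rational branch points in \cite{RTY}. Creutz and Viray \cite{CV} gave a construction, by corestriction of quaternion algebras, that applies to any $C$. They proved that it reaches every class when $(\Br K)[2]=0$, and when the Weierstrass points have a Galois-stable partition into two sets of odd size. In other cases it may reach only a subgroup.

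We give a presentation of the whole group, with no further hypothesis on $C$ or $K$. It shows that the subgroup found in \cite{CV} consists of the classes fixed by $\iota$. Over a number field this subgroup has infinite index for a general curve of odd genus. For the missing $2$-torsion classes over such a field we give a closed formula in terms of quaternion algebras.

The algebras of \cite{CV} have been used to compute Brauer--Manin obstructions \cite{CS}, and the missing classes carry further arithmetic information. A small example is the curve $y^2=x^8+x^2+1$ over $\Q$ with the quaternion algebra $\calA=(1+y,-1)_2$. This algebra is unramified, and
\[
\calA+\iota^*\calA=(-x^8-x^2,-1)_2=(-1,-1)_2 .
\]
Consider the adelic point equal to $(0,1)$ at the finite places and to $(0,-1)$ at the real place. No $\iota$-invariant class distinguishes it from the rational point $(0,1)$. Its pairing with $\calA$ is $1/2$, so it cannot be approximated by rational points.

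\subsection{Construction of the algebras}\label{subsec:construction}

Choose a model $y^2=cf(x)$ with $c\in K^\times$ and $f$ monic and separable of degree $2g+2$. (This is possible if $K$ is infinite, and $\Br C=0$ if $K$ is finite.) Let $\Omega$ be the set of ramification points of $\pi$, and put $\alpha_\omega=x(\omega)$ for $\omega\in\Omega$. Let $L=K[x]/f$, and let $\alpha\in L$ be the class of $x$. Let $\Spec E$ be the fiber of $\pi$ over $\infty$, so $E\simeq K[t]/(t^2-c)$. Over a separable closure $\Kbar$ these algebras become $\Lbar=\Map(\Omega,\Kbar)$ and $\Ebar=\Kbar\times\Kbar$.

Put $\fL=L^\times/K^\times L^{\times2}$, and let $\fL_c$ be the subgroup of classes whose norm is $1$ or $c$ modulo squares. The construction of \cite{CV} is
\[
\gamma'(\ell)=\Cor_{\kk(C_L)/\kk(C)}\bigl((\ell,x-\alpha)_2\bigr),\qquad \ell\in L^\times,
\]
and it induces a homomorphism $\gamma\colon\fL_c\to(\Br C/\Br_0C)[2]$. We replace $\fL$ by the group
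\[
\fM=\HH^1(K,M),\qquad M=\mu_2(\Lbar)/\mu_2(\Kbar),
\]
which sits in an exact sequence
\begin{equation}\label{eq:M}
0\To\fL\To\fM\stackrel{\Upsilon}\To(\Br K)[2]\To\Br L .
\end{equation}
The norm extends to a map $\N\colon\fM\to K^\times/K^{\times2}$.

An element of $M$ is a subset of $\Omega$ up to complement. Represent $\xi\in\fM$ by a cocycle, and lift this to a locally constant family of subsets $I_\sigma\subseteq\Omega$. Their indicator functions satisfy
\begin{equation}\label{eq:an}
1_{I_\sigma}+1_{\sigma I_\tau}-1_{I_{\sigma\tau}}=a(\sigma,\tau)+2n(\sigma,\tau)
\end{equation}
for a unique constant $a(\sigma,\tau)\in\{0,1\}$ and a unique $n(\sigma,\tau)\in\Z^\Omega$. Then $\Upsilon(\xi)$ is the class of $(-1)^a$, and $\N(\xi)$ corresponds to the character $\sigma\mapsto|I_\sigma|\bmod2$.

The group $\fM$ also has a description without cocycles. Multiplication by $\alpha$ is self-adjoint for the form $\Tr_{L/K}(uv/f'(\alpha))$ on $L$. The triple consisting of $\End_K(L)$, the adjoint involution and $\alpha$ has geometric automorphism group $M$. Thus $\fM$ classifies central simple $K$-algebras $A$ of degree $2g+2$ equipped with an orthogonal involution $*$ and a symmetric element $\alpha$ of reduced characteristic polynomial $f$. In these terms $\Upsilon(\xi)=[A]$.

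Let $\Cl$ be the Clifford algebra of the quadratic form
\[
q(u)=\Tr_{L(x)/K(x)}\bigl((\alpha-x)u^2/f'(\alpha)\bigr)
\]
over $K(x)$, and put $\overline{\Cl}=\Cl\otimes_K\Kbar$. The primitive idempotents $e_\omega\in\Lbar$ are anticommuting generators of $\overline{\Cl}$, with $e_\omega^2=(\alpha_\omega-x)/f'(\alpha_\omega)$. Let $\tilde\sigma$ act on $\overline{\Cl}$ as $\sigma$ followed by the sign change $e_\omega\mapsto-e_\omega$ for $\omega\in I_\sigma$. The elements of the even part fixed by every $\tilde\sigma$ form an algebra $\calC_\xi$. It is the Clifford algebra, in the sense of \cite[\S8]{KMRT}, of the involution $u\mapsto(\alpha-x)^{-1}u^*(\alpha-x)$ on $A\otimes K(x)$.

\smallskip
\noindent\textbf{Type I.} If $\N(\xi)=c$, our algebra is $\calC_\xi$ itself.

\smallskip
\noindent\textbf{Type II.} Suppose that $\N(\xi)=1$, and that $B$ is an Azumaya $E$-algebra of constant degree with
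\begin{equation}\label{eq:B}
\iota^*B-B=\Upsilon(\xi)\quad\text{in }\Br E .
\end{equation}
Write $B\otimes_K\Kbar=\End_\Ebar(W)$, with $\sigma$ acting as conjugation $\Int(w_\sigma)$ by a semilinear map $w_\sigma$. The element $\varepsilon=(1,-1)\in\Ebar$ defines a $\Z/2\Z$-grading on $W$. By Lemma~\ref{lem:normalize}, we may rescale the $w_\sigma$ so that
\begin{equation}\label{eq:w}
w_\sigma w_\tau w_{\sigma\tau}^{-1}\in\Kbar^\times\varepsilon^{a(\sigma,\tau)} .
\end{equation}
Our algebra $\calC_{\xi,B}$ consists of the even elements of $\overline{\Cl}\otimes_\Kbar\End_\Kbar(W)$ that are fixed by every $\tilde\sigma\otimes\Int(w_\sigma)$. The tensor product here is the ordinary one.

\smallskip
\noindent\textbf{Products of quaternion algebras.} Now let $A$ be a quaternion division algebra over $K$, and suppose that $P\in A[x]$ has reduced norm $cf$. Choose a nonzero $S\in A[x]$ of least degree with $\Trd(S)=\Trd(SP)=0$, and define polynomials in $K[x]$ by
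\[
p=\Trd(P)/2,\qquad s=S^2 .
\]
Let $s_\infty$ be the leading coefficient of $s$. Let $s_0$ be the product of the monic irreducible polynomials that divide $s$ to odd order and do not divide $f$. By Lemma~\ref{lem:S} we may choose $\lambda\in K[x]$ with $\lambda^2-2p\lambda+cf\equiv0\bmod s_0$.

Given $\ell\in L^\times$, put $r_0=s_0f$, and let $r_1$ be the polynomial of smaller degree with $r_1\equiv2\lambda\bmod s_0$ and $r_1(\alpha)=\ell$. Then $r_0$ and $r_1$ are coprime. Let $r_{i+1}$ be the remainder of $r_{i-1}$ modulo $r_i$, stopping at the first constant $r_\nu$, and set
\begin{equation}\label{eq:Q}
\calQ(P,\ell)=(p+y,s)_2+\sum_{i=1}^{\nu}(r_i,r_{i-1})_2 .
\end{equation}
The example above comes from Hamilton's quaternions, with $P=1+x\mathbf i+x^4\mathbf j$, $S=\mathbf{ij}$ and $\ell=1$.

\subsection{Statement of the results}

We need to know that these algebras are unramified, which relations they satisfy, and that they exhaust the group. The first theorem settles the first point. It also tells us which of the algebras are $2$-torsion in $\Br C$ itself.

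\begin{theorem}\label{thm:unramified}
Let $\calA$ be an algebra $\calC_\xi$ of type I or $\calC_{\xi,B}$ of type II. Then $\calA$ is central simple over $\kk(C)$, of degree $2^g$ or $2^{g+1}\deg B$ respectively. Its class lies in $\Br C$ and satisfies
\[
\iota^*\calA-\calA=\Upsilon(\xi),\qquad
2\calA=\begin{cases}(g+1)\Upsilon(\xi)&\text{in type I,}\\ g\Upsilon(\xi)+\Cor_{E/K}B&\text{in type II.}\end{cases}
\]
\end{theorem}

Define subgroups of $\fM$ by
\[
\fM_c=\{\xi\in\fM:\N(\xi)\in\langle c\rangle\},\qquad
\fM_C=\{\xi\in\fM_c:\Upsilon(\xi)_E\in(\iota^*-1)\Br E\}.
\]
The usual descent map $x-\alpha\colon\Pic C\to\fL$ extends to a map $\Pic_C(K)\to\fM$ on all Galois-invariant divisor classes; the formula is \eqref{eq:descent}. Let $\Pi\subseteq\Pic_C(K)$ be generated by $2\Pic_C(K)$ and the closed points above $\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
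The algebras of types I and II define a homomorphism $\Gamma$ on $\fM_C$ which is independent of all choices and restricts to $\gamma$ on $\fL_c$. The sequence
\[
0\To\frac{\Pic_C(K)}{\Pi}\stackrel{x-\alpha}\To\fM_C\stackrel{\Gamma}\To\left(\frac{\Br C}{\Br_0C}\right)[2]\To0
\]
is exact. Moreover, $\fM_C=\fM_c$ if $K$ is a local or global field, or if $c\in\N(\fM)$.
\end{theorem}

This determines the kernel and cokernel of $\gamma$. Write $\Br(C/K)$ for the kernel of $\Br K\to\Br C$.

\begin{cor}\label{cor:gamma}
There is an exact sequence
\[
\Pic C\stackrel{x-\alpha}\To\fL_c\stackrel{\gamma}\To\left(\frac{\Br C}{\Br_0C}\right)[2]\stackrel{\iota^*-1}\To\frac{\Upsilon(\fM_C)}{\Br(C/K)}\To0 .
\]
The image of $\gamma$ is $(\Br C)^\iota/\Br_0C$.
\end{cor}

\begin{remark}
In \cite[Theorem 1.4]{CV} the homology at $\fL_c$ is stated to be $\fL_c/\fL_1$ when $\Pic^1C=\emptyset\neq\Pic^1_C(K)$, where $\fL_1$ is the kernel of the norm. The argument given there establishes this as an upper bound. By the corollary, the homology vanishes in that case too.
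\end{remark}

In the cases of most arithmetic interest, quaternion algebras suffice for all of $(\Br C)[2]$. Below, $\Res$ denotes the resultant.

\begin{theorem}\label{thm:quaternion}\hfill
\begin{enumerate}
\item The class $\calQ(P,\ell)$ is a sum of at most $\lfloor3g/2\rfloor+3$ quaternion algebras. It lies in $\Br C$ if and only if $s_\infty^{g+1}\Res(r_0,r_1)\in K^{\times2}\cup cK^{\times2}$.
\item Suppose that $g$ is even, or that $K$ is a local or global field. Up to a class from $(\Br K)[2]$, every element of $(\Br C)[2]$ has the form $\gamma'(\ell)$ or $\calQ(P,\ell)$. One choice of $(P,S,\lambda)$ for each quaternion algebra $A$ is enough.
\end{enumerate}
\end{theorem}

Each class in the image of $\gamma$ has a representative of degree $2^{g+1}$ \cite[Corollary 2.5]{CV}. One would like a bound of this kind for the whole group. The next theorem gives the best bound when $C$ has a rational divisor class of odd degree, and shows that there is no bound in general. In particular, the auxiliary algebra $B$ cannot be eliminated from Theorem~\ref{thm:main}.

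\begin{theorem}\label{thm:degree}
Fix $g\ge1$.
\begin{enumerate}
\item If $\Pic^1_C(K)\neq\emptyset$, then every class in $(\Br C/\Br_0C)[2]$ is represented by an algebra of type I, of degree $2^g$. For some such $C$ there is a class with no representative of smaller degree.
\item Let $r\ge1$, and let $p\equiv1\bmod2^r$ be prime. There are a hyperelliptic curve $C$ of genus $g$ over $\Q_p((t))$ and an element of order $2$ in $\Br C/\Br_0C$ all of whose lifts to $\Br C$ have order divisible by $2^r$.
\end{enumerate}
\end{theorem}

The last result measures the gain over a global field.

\begin{theorem}\label{thm:global}
Let $K$ be a global field. The image of $\gamma$ has infinite index in $(\Br C/\Br_0C)[2]$ if and only if $g$ is odd and some element of the Galois group of $f$ has only cycles of even length on $\Omega$.
\end{theorem}

\begin{remark}
For odd $g$ over a general field, we do not decompose the algebras of Theorem~\ref{thm:main} into quaternion algebras. Every algebra of exponent $2$ and degree $2g+2$ is then the corestriction of an algebra of type I on some curve, by \eqref{eq:KMRT}. A general formula would therefore make Merkurjev's theorem explicit for all such algebras.
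\end{remark}

\subsection{Outline of the proofs}

Theorem~\ref{thm:quaternion} is proved in \S\ref{sec:residues} by computing residues and using the restriction--corestriction sequence for $\kk(C)/K(x)$. Parimala and Sujatha \cite{PSu} used the analogous sequence to study the Witt group of $C$. The Euclidean algorithm in \eqref{eq:Q} is taken from \cite[Proposition 2.4]{CV}.

The proof of Theorem~\ref{thm:main} follows the plan of \cite{CV}. In \S\ref{sec:cocycles} we compute the image of each algebra in $\HH^1(K,\Pic_C)$, and in \S\ref{sec:descent} we compare the answer with $2$-descent. The module $M$ and the map $\Upsilon$ come from Poonen and Schaefer \cite{PS}, and the degree zero part of \S\ref{sec:descent} is essentially theirs. The role of the classes of norm $c$ was explained by Creutz \cite{Cr13,Cr20}. The new difficulty is that a class in $\HH^1(K,\Pic_C)[2]$ need not come from $\Br C$. We show that \eqref{eq:B} is the exact condition for it to do so, and that a solution $B$ yields an algebra.

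The Clifford algebra of a pencil of quadrics is a well-known source of Brauer classes (see \cite{ABB}), and pencils are related to $2$-descent in \cite{BGW}. The closest earlier work on type I is that of Iyer and Parimala \cite{IP}. For a curve with a rational point, they attach to a $2$-torsion Brauer class a twisted pencil over an algebra of degree $2g+2$. Ghosh, Gong and Lieblich \cite{GGL} weaken the hypothesis to $\Pic^1_C(K)\ne\emptyset$. The first assertion of Theorem~\ref{thm:degree}(1) should be seen as a counterpart of their results. Type II is modelled on the Clifford algebra of an orthogonal sum of involutions \cite{De}, but $B$ need not be a Clifford algebra.

\subsection{Notation}

We write $G_K$ for the Galois group of $\Kbar/K$, $\Cbar$ for $C_\Kbar$, and $J$ for $\Pic^0\Cbar$. Thus $\Pic_C(K)=(\Pic\Cbar)^{G_K}$. Brauer groups are written additively. We use $\pi^*$ and $\pi_*$ for restriction and corestriction in the extension $\kk(C)/K(x)$, and we do not distinguish a constant class from its pullbacks. Cochains are locally constant, and $\partial$ is the coboundary. The algebra obtained from a matrix algebra by descent along semilinear maps $u_\sigma$ has the class of the cocycle $u_\sigma u_\tau u_{\sigma\tau}^{-1}$.

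The points of $\Cbar$ above $\infty$ are $\infty^+$ and $\infty^-$, and $\mm$ is their sum. We put $\chi(\sigma)=1$ if $\sigma$ exchanges them and $\chi(\sigma)=0$ otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quaternion algebras and their residues}\label{sec:residues}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The residue of $(u,u')_2$ at a discrete valuation $v$ is the class of $(-1)^{v(u)v(u')}u^{v(u')}u'^{-v(u)}$ in $\kk(v)^\times/\kk(v)^{\times2}$. A class in $(\Br\kk(C))[2]$ lies in $\Br C$ exactly when its residues at all closed points are trivial.

We use Faddeev's sequence \cite[\S6.4]{GS} in the following form. The residues of a class in $(\Br K(x))[2]$ at the finite places determine it up to $(\Br K)[2]$, and the product of their norms is the residue at $\infty$. We identify finite places with monic irreducible polynomials.

Let $A$, $P$, $S$, $p$ and $s$ be as in the definition of $\calQ(P,\ell)$.

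\begin{lemma}\label{lem:S}
The polynomial $s$ is nonzero, of even degree at most $g+1$, and $A=(p^2-cf,s)_2$ in $\Br K(x)$. For each irreducible factor $v$ of $s$, the polynomial $X^2-2pX+cf$ has a root in $\kk(v)$.
\end{lemma}

\begin{proof}
Since $A$ is a division algebra, $\deg P=g+1$ and $\deg s=2\deg S$. On pure quaternion polynomials of degree at most $b=\lfloor(g+1)/2\rfloor$, the condition $\Trd(SP)=0$ is a system of $b+g+2$ linear equations in $3b+3$ unknowns. This has a nonzero solution, so $\deg S\le b$. The pure quaternions $P-p$ and $S$ anticommute, and their squares $p^2-cf$ and $s$ are nonzero. This gives the formula for $A$.

By minimality, $S$ is nonzero modulo $v$. If $v\mid s$, then $S$ becomes a nonzero nilpotent element of $A\otimes\kk(v)$, which is therefore a matrix algebra. The line $\ker S$ is preserved by $P-p$, so $P$ has an eigenvalue in $\kk(v)$.
\end{proof}

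\begin{lemma}\label{lem:residues}
The residue of $(p+y,s)_2$ is $2\lambda$ at the points above the factors of $s_0$, is $s_\infty^{g+1}$ at the points above $\infty$, and is trivial elsewhere.
\end{lemma}

\begin{proof}
The classes $(p+y,s)_2$ and $(p-y,s)_2$ have sum $A$, so they have the same residues. Let $w$ be a closed point of $C$ above a place $v$ of $K(x)$.

Suppose that $v$ is finite and $v\nmid f$. Then $y$ is a unit at $w$, so $p\pm y$ is a unit for some choice of sign. The residue is $(p\pm y)^{v(s)}$, which is trivial unless $v\mid s_0$. If $v\mid s_0$, then $\lambda$ is a unit, and in $\kk(w)$ we have
\[
(\lambda\pm y)^2=\lambda^2+cf\pm2\lambda y=2\lambda(p\pm y).
\]
So the residue is $2\lambda$.

Suppose that $v\mid f$. Then $w(s)$ is even, so the residue is trivial if $v\nmid p$. If $v\mid p$, then $u_0=cf-p^2$ is a uniformizer at $v$. Write $s=u_0^ju$ with $u$ a unit. The class $A=(-u_0,s)_2=(-u_0,u)_2$ is unramified, so $u$ is a square modulo $v$. Also $u_0=y^2(1-p^2/y^2)$ and $w(p/y)>0$. Hence $s$ is a square in the completion at $w$, and the residue is again trivial.

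Finally, let $v=\infty$. In the completion, $s$ is $s_\infty$ times a square. Since $\deg p\le g+1$, one of $p\pm y$ has a pole of order exactly $g+1$ at $w$. This gives the residue $s_\infty^{g+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quaternion}]
Put $\calR_\ell=\sum_{i=1}^\nu(r_i,r_{i-1})_2\in\Br K(x)$. Two consecutive terms combine to give $(r_i,r_{i-1}r_{i+1})_2$, and $\nu\le\deg r_0\le3g+3$. So $\calQ(P,\ell)$ is a sum of at most $1+\lceil(3g+3)/2\rceil=\lfloor3g/2\rfloor+3$ quaternion algebras.

Consecutive $r_i$ are coprime, so the residue of $\calR_\ell$ at a finite place $v$ is
\[
r_1^{v(r_0)}\prod_{0<i<\nu}(r_{i-1}r_{i+1})^{v(r_i)} .
\]
The product is a square, since $r_{i-1}\equiv r_{i+1}\bmod r_i$. Thus the finite residues are $2\lambda$ along $s_0$ and $\ell$ along $f$, and the residue at $\infty$ is $\Res(r_0,r_1)$. The residues along $f$ disappear on $C$, because $\pi$ is ramified there. By Lemma~\ref{lem:residues}, $\calQ(P,\ell)$ can ramify only above $\infty$, where its residue is $s_\infty^{g+1}\Res(r_0,r_1)$. The residue field there is $K(\sqrt c)$, and (1) follows.

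For (2) we use the exact sequence of a quadratic extension \cite{Ar}:
\begin{equation}\label{eq:Arason}
(\Br K(x))[2]\stackrel{\pi^*}\To(\Br\kk(C))[2]\stackrel{\pi_*}\To(\Br K(x))[2]\stackrel{\cup\,(cf)}\To\HH^3(K(x),\Z/2\Z).
\end{equation}
Let $\calA\in(\Br C)[2]$. Then $A=\pi_*\calA$ lies in $\Br\PP^1=\Br K$, and $A\cup(cf)=0$. Taking residues along $f$ shows that $L$ splits $A$. The index of $A$ is therefore a power of $2$ dividing $2g+2$. Under either hypothesis of (2), this index is at most $2$.

Suppose that $A\ne0$, and regard $A$ as a quaternion division algebra. For a quaternion algebra, the vanishing of $A\cup(u)$ is equivalent to $u$ being a reduced norm \cite[Theorem 12.2]{MS}. So the norm form of $A$ represents $cf$ over $K(x)$. By the Cassels--Pfister theorem \cite[IX.1.3]{Lam}, it represents $cf$ over $K[x]$. Take any $P\in A[x]$ with $\Nrd(P)=cf$. By Lemma~\ref{lem:S},
\[
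\pi_*\calQ(P,1)=(p^2-cf,s)_2=A .
\]
By \eqref{eq:Arason}, $\calA-\calQ(P,1)=\pi^*\calD$ for some $\calD\in(\Br K(x))[2]$.

At a finite place $v\nmid f$, the residue of $\calD$ becomes a square in $\kk(v)(\sqrt{cf})$, so it is $1$ or $cf$. If it is nontrivial, add $(cf,v)_2$ to $\calD$; this does not change $\pi^*\calD$. After finitely many steps the finite residues of $\calD$ are supported along $f$, where they are given by some $\ell\in L^\times$. Then $\calD$ and $\calR_\ell-\calR_1$ differ by an element of $(\Br K)[2]$, and so do $\calA$ and $\calQ(P,\ell)$.

If $A=0$, apply the same argument to $\calA=\pi^*\calD$. The class $\Cor_{L(x)/K(x)}((\ell,x-\alpha)_2)$ has residue $\ell$ along $f$ and no other finite residues \cite[Lemma 2.1]{CV}. So $\calA$ differs from $\gamma'(\ell)$ by an element of $(\Br K)[2]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cocycles for the Clifford algebras}\label{sec:cocycles}
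%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Recall from \cite[\S3]{CV} that $\Br C$ is the kernel of $\HH^2(K,\kk(\Cbar)^\times)\to\HH^2(K,\Div\Cbar)$, and that there is an exact sequence
\begin{equation}\label{eq:h}
\Br K\To\Br C\stackrel{h}\To\HH^1(K,\Pic_C)\To\HH^3(K,\G_m).
\end{equation}
If a cocycle $\Phi$ satisfies $\divv\Phi=\partial D$, then $h$ sends its class to the class of $\sigma\mapsto[D_\sigma]$.

Let $\xi\in\fM_c$, with $\N(\xi)=c^k$ and $k\in\{0,1\}$. Define integers $j_\sigma$ by $|I_\sigma|=2j_\sigma+k\chi(\sigma)$. With $a$ and $n$ as in \eqref{eq:an}, put
\begin{equation}\label{eq:DPhi}
D_\sigma=\sum_{\omega\in I_\sigma}\omega-j_\sigma\mm-k\chi(\sigma)\infty^+,
\qquad
\Phi_\xi=y^{a}\prod_{\omega\in\Omega}(x-\alpha_\omega)^{n_\omega}.
\end{equation}

\begin{lemma}\label{lem:divisor}
We have $\divv\Phi_\xi=\partial D$.
\end{lemma}

\begin{proof}
By \eqref{eq:an}, both sides equal $\sum_\omega(a+2n_\omega)\omega$ away from infinity. A check of the four possible values of $(\chi(\sigma),\chi(\tau))$ gives
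\begin{equation}\label{eq:eta}
\chi(\sigma)\infty^++\chi(\tau)\sigma(\infty^+)-\chi(\sigma\tau)\infty^+=\chi(\sigma)\chi(\tau)\mm .
\end{equation}
So at infinity both sides are multiples of $\mm$. Both have degree zero, so they agree.
\end{proof}

It follows that $\sigma\mapsto[D_\sigma]$ is a cocycle. We write $d(\xi)\in\HH^1(K,\Pic_C)$ for its class; we will see in \S\ref{sec:descent} that this depends only on $\xi$. When $\xi$ comes from $\ell\in\fL_c$, it is the cocycle of \cite[Proposition 3.2]{CV}, and that result says that
\begin{equation}\label{eq:CV}
h(\gamma'(\ell))=d(\ell).
\end{equation}

\begin{lemma}\label{lem:normalize}
If \eqref{eq:B} holds, then the $w_\sigma$ can be multiplied by elements of $\Ebar^\times$ so that \eqref{eq:w} holds.
\end{lemma}

\begin{proof}
The cocycle $b=w_\sigma w_\tau w_{\sigma\tau}^{-1}$ represents $B$ in $\HH^2(K,\Ebar^\times)=\Br E$. We must show that $b$ and $\varepsilon^a$ have the same class in $\HH^2(K,\Ebar^\times/\Kbar^\times)$. The map $u\mapsto\iota(u)/u$ and the norm give an exact sequence
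\[
1\To\Ebar^\times/\Kbar^\times\To\Ebar^\times\To\Kbar^\times\To1 .
\]
By Hilbert's Theorem 90, the induced map $\HH^2(K,\Ebar^\times/\Kbar^\times)\to\Br E$ is injective. It sends $b$ to $\iota^*B-B$, and it sends $\varepsilon^a$ to the class $\Upsilon(\xi)$ of $(-1)^a$.
\end{proof}

\begin{lemma}\label{lem:spinor}
We have $\Cl\simeq\End_{K(x)}(\Sigma)$ for a $K(x)$-vector space $\Sigma$ of dimension $2^{g+1}$. The center of the even part is generated by an element $z$ with $z^2=f$, and $z\in\Kbar^\times\prod_\omega e_\omega$.
\end{lemma}

\begin{proof}
By Euler's formula, $\Tr(\alpha^i/f'(\alpha))$ is $0$ for $0\le i\le2g$ and is $1$ for $i=2g+1$. So the form $\Tr(u^2/f'(\alpha))$ is hyperbolic, and $q$ has determinant $(-1)^{g+1}f$. The span of $1,\dots,\alpha^{g-1}$ is totally isotropic for $q$ and orthogonal to $\alpha^g$, and $q(\alpha^g)=1$. Hence $q$ is the sum of $g$ hyperbolic planes and $\langle1,-f\rangle$. This gives $\Sigma$ and $z$. The elements $z$ and $\prod e_\omega$ are proportional over $\Kbar(x)$, and the ratio of their squares is constant.
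\end{proof}

\begin{prop}\label{prop:cocycle}
Let $\calA$ be an algebra of type I (with $k=1$) or type II (with $k=0$). Then $\calA$ is central simple over $\kk(C)$, of the degree stated in Theorem~\ref{thm:unramified}. Its class is represented by $\kappa\Phi_\xi$ for some cochain $\kappa$ with values in $\Kbar^\times$. In particular, $\calA\in\Br C$ and $h(\calA)=d(\xi)$.
\end{prop}

\begin{proof}
In type I put $W=\Kbar$, $\varepsilon=1$ and $w_\sigma=\sigma$. Then in both types \eqref{eq:w} holds, and
\[
w_\sigma\varepsilon w_\sigma^{-1}=(-1)^{(1-k)\chi(\sigma)}\varepsilon .
\]
Let $U=\Sigma\otimes_KW$, so that $\End_{\Kbar(x)}(U)=\overline{\Cl}\otimes_\Kbar\End_\Kbar(W)$. The operator $\sqrt c\,z\otimes\varepsilon$ has square $cf$. Letting $y$ act by this operator makes $U$ a $\kk(\Cbar)$-vector space of dimension $2^g\dim_\Kbar W$. The even part of $\End_{\Kbar(x)}(U)$ is the centralizer of $y$, namely $\End_{\kk(\Cbar)}(U)$.

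Fix an ordering of $\Omega$, put $e_I=\prod_{\omega\in I}e_\omega$, and define
\[
u_\sigma=(e_{I_\sigma}\circ\sigma)\otimes w_\sigma
\quad\text{on}\quad U=(\Sigma\otimes_K\Kbar)\otimes_\Kbar W .
\]
Conjugation by $u_\sigma$ multiplies $\sqrt c$, $z$ and $\varepsilon$ by $(-1)^{\chi(\sigma)}$, $(-1)^{k\chi(\sigma)}$ and $(-1)^{(1-k)\chi(\sigma)}$ respectively. So $u_\sigma$ commutes with $y$, and it is $\sigma$-semilinear over $\kk(\Cbar)$.

Conjugation by $e_I$ changes the signs of the generators indexed by $I$ if $|I|$ is even, and of those indexed by $\Omega\setminus I$ if $|I|$ is odd. In type II every $|I_\sigma|$ is even. In type I only the even part of $\overline{\Cl}$ is involved, and complementary sign changes agree there. So in both types $\Int(u_\sigma)=\tilde\sigma\otimes\Int(w_\sigma)$ on $\End_{\kk(\Cbar)}(U)$.

By \eqref{eq:an} and Lemma~\ref{lem:spinor},
\begin{equation}\label{eq:spin}
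e_{I_\sigma}\,\sigma(e_{I_\tau})\,e_{I_{\sigma\tau}}^{-1}
=\pm\prod_\omega e_\omega^{a+2n_\omega}
\in\Kbar^\times z^{a}\prod_\omega(x-\alpha_\omega)^{n_\omega}.
\end{equation}
Together with \eqref{eq:w}, this gives $u_\sigma u_\tau u_{\sigma\tau}^{-1}\in\Kbar^\times\Phi_\xi(\sigma,\tau)$. This element is a scalar in $\kk(\Cbar)$, so the maps $\Int(u_\sigma)$ form a Galois descent datum, and its fixed algebra is $\calA$. The last assertion follows from Lemma~\ref{lem:divisor}.
\end{proof}

\begin{prop}\label{prop:lifting}
Let $\xi\in\fM_c$.
\begin{enumerate}
\item If $\calA\in\Br C$ and $h(\calA)=d(\xi)$, then $\iota^*\calA-\calA=\Upsilon(\xi)$.
\item The class $d(\xi)$ lies in the image of $h$ if and only if $\xi\in\fM_C$. This always holds when $\N(\xi)=c$.
\end{enumerate}
\end{prop}

\begin{proof}
Represent $\calA$ by a cocycle $\Phi'$ with $\divv\Phi'=\partial D'$. By hypothesis $D'_\sigma=D_\sigma+\sigma Q-Q+\divv\psi_\sigma$ for a divisor $Q$ and functions $\psi_\sigma$. Then $\Phi'/\partial\psi$ has divisor $\partial D$, so it equals $\kappa\Phi_\xi$ with $\kappa$ constant. The involution $\iota$ multiplies this cocycle by $(-1)^a$, which proves (1).

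Restricting the identity in (1) to $\Spec E\subset C$ shows that $\xi\in\fM_C$ whenever $d(\xi)$ is in the image of $h$. Conversely, if $\N(\xi)=c$ or $\xi\in\fM_C$, then there is an algebra of type I or II attached to $\xi$, and Proposition~\ref{prop:cocycle} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unramified}]
Only the formula for $2\calA$ remains. Since $\pi^*\pi_*\calA=\calA+\iota^*\calA=2\calA+\Upsilon(\xi)$, it is enough to find $\pi_*\calA$. For an orthogonal involution on an algebra $A$, the corestriction of the Clifford algebra from its center is $[A]$ if $\deg A\equiv0\bmod4$, and is $0$ if $\deg A\equiv2\bmod4$ \cite[Theorem 9.12]{KMRT}. Thus
\begin{equation}\label{eq:KMRT}
\Cor(\calC_\xi)=g\Upsilon(\xi)\quad\text{in }\Br K(x).
\end{equation}
This settles type I.

In type II, write the element \eqref{eq:spin} as $\phi z^a$ with $\phi\in\Kbar(x)^\times$. It is a cocycle for $\calC_\xi$, which is an algebra of type I on the curve $z^2=f(x)$. Write the cocycle \eqref{eq:w} for $B$ as $\kappa\varepsilon^a$. Then $\calA$ has cocycle $\phi\kappa(y/\sqrt c)^a$. In each of the three cases corestriction is induced by the norm on coefficients, and the three norms are
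\[
\phi^2(-f)^a,\qquad \kappa^2(-1)^a,\qquad \phi^2\kappa^2(-f)^a .
\]
Hence $\pi_*\calA=g\Upsilon(\xi)+\Cor_{E/K}B+\Upsilon(\xi)$, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$2$-descent on the Picard scheme}\label{sec:descent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\calJ=\Pic\Cbar/\Z\mm$. It contains the $2$-divisible group $J$ with index $2$. By the usual description of $J[2]$, the map $I\mapsto\sum_{\omega\in I}\omega$ identifies $M$ with $\calJ[2]$, and the subsets of even size with $J[2]$.

By \eqref{eq:eta}, $\eta_\sigma=\chi(\sigma)\infty^+$ is a cocycle with values in $\calJ$. Since $\infty^-=-\infty^+$ in $\calJ$, we have
\begin{equation}\label{eq:2eta}
\partial(\infty^+)=-2\eta .
\end{equation}
The map $\HH^1(K,J)\to\HH^1(K,\Pic_C)$ is onto. It has the same kernel as $\HH^1(K,J)\to\HH^1(K,\calJ)$, namely the subgroup generated by $\partial(\infty^+)$. So we may regard $\HH^1(K,\Pic_C)$ as a subgroup of $\HH^1(K,\calJ)$. Then \eqref{eq:DPhi} says that
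\[
d(\xi)=[\xi-k\eta].
\]
The class of $\eta$ is killed by $2$, and $\eta=0$ if $c$ is a square. Hence $d$ is a well-defined homomorphism $\fM_c\to\HH^1(K,\Pic_C)[2]$.

\subsection{The map $x-\alpha$ on invariant divisor classes}

Every class in $\Pic\Cbar$ contains a divisor $Z$ supported on $C(\Kbar)\setminus\Omega$. For such a divisor define $T(Z)\in\Lbar^\times$ by evaluating the functions $T_\omega=x-\alpha_\omega$ on $Z$, ignoring the points at infinity.

Weil reciprocity says that the tame symbols of $T_\omega$ and any $\phi\in\kk(\Cbar)^\times$ have product $1$. The symbols at $\infty^\pm$ do not depend on $\omega$, because $T_\omega/x$ takes the value $1$ there. Hence, if $\phi$ is a unit along $\Omega$, then
\begin{equation}\label{eq:Weil}
T(\divv\phi)\in\Kbar^\times(\phi|_\Omega)^2 .
\end{equation}

Let $R\in\Pic_C(K)$. Choose a divisor $Z$ as above in its class, functions $\phi_\sigma$ with $\divv\phi_\sigma=\sigma Z-Z$, and a square root $\rho\in\Lbar^\times$ of $T(Z)$. By \eqref{eq:Weil},
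\begin{equation}\label{eq:descent}
\sigma\longmapsto\frac{\sigma(\rho)}{\rho\cdot\phi_\sigma|_\Omega}
\end{equation}
is a cocycle with values in $(\Lbar^\times/\Kbar^\times)[2]=M$. We define $(x-\alpha)(R)\in\fM$ to be its class.

Changing $\rho$ alters \eqref{eq:descent} by a coboundary. If $Z$ is replaced by $Z+\divv\psi$, we may replace $\phi_\sigma$ by $\phi_\sigma\sigma(\psi)/\psi$ and $\rho$ by a constant multiple of $\rho\psi|_\Omega$, and then \eqref{eq:descent} is unchanged. So $x-\alpha$ is a well-defined homomorphism. When $Z$ is defined over $K$ we may take $\phi_\sigma=1$, and we recover the usual map $\Pic C\to\fL$.

Recall the exact sequence
\begin{equation}\label{eq:theta}
0\To\Pic C\To\Pic_C(K)\stackrel{\theta}\To\Br(C/K)\To0,
\end{equation}
in which $\theta(R)$ is the class of $\partial\phi$.

\begin{lemma}\label{lem:theta}
We have $\Upsilon\circ(x-\alpha)=\theta$.
\end{lemma}

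\begin{proof}
The map $\Upsilon$ factors through the connecting map $\HH^1(K,\Lbar^\times/\Kbar^\times)\to\Br K$. The coboundary of \eqref{eq:descent}, computed in $\Lbar^\times$, is $(\partial\phi)^{-1}$. The sign does not matter, since $\Upsilon$ is killed by $2$.
\end{proof}

\begin{lemma}\label{lem:Kummer}
Let $R\in\Pic_C(K)$, and write $R=2Q-k\infty^+$ with $Q\in\Pic\Cbar$ and $k\in\{0,1\}$. Then $\partial Q+k\eta$ takes values in $\calJ[2]$ and represents $(x-\alpha)(R)$. In particular, $(x-\alpha)(R)$ has norm $c^{\deg R}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:2eta}. Represent $Q$ by a divisor supported on $C(\Kbar)\setminus\Omega$, and take $Z=2Q-k\infty^+$ and $\rho=T(Q)$. Fix $\sigma$, and let $I\subseteq\Omega$ represent $\sigma Q-Q+k\eta_\sigma$. There is a function $\psi$ with
\[
\divv\psi=\sigma Q-Q+k\chi(\sigma)\infty^+-\sum_{\omega\in I}\omega+j\mm,
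\qquad |I|=2j+k\chi(\sigma).
\]
The function $\psi^2\prod_{\omega\in I}T_\omega$ has divisor $\sigma Z-Z$, so we may take it as $\phi_\sigma$. Weil reciprocity for $T_\omega$ and $\psi$ gives
\[
T_\omega(\sigma Q-Q)
=\kappa\cdot\bigl(T_\omega^{1_I(\omega)}\psi^2\bigr)(\omega)
\prod_{\omega'\in I\setminus\{\omega\}}(\alpha_{\omega'}-\alpha_\omega)
=\kappa\,(-1)^{|I|-1_I(\omega)}\phi_\sigma(\omega),
\]
where $\kappa$ comes from the symbols at infinity and does not depend on $\omega$. So, up to a constant, the value of \eqref{eq:descent} at $\sigma$ is $\omega\mapsto(-1)^{1_I(\omega)}$. This is the element $I$ of $M$.
\end{proof}

\subsection{The descent sequence}

\begin{prop}\label{prop:descent}
The following sequence is exact:
\[
0\To\Pic_C(K)/\Pi\stackrel{x-\alpha}\To\fM_c\stackrel{d}\To\HH^1(K,\Pic_C)[2]\To0 .
\]
\end{prop}

\begin{proof}
Represent a class in $\HH^1(K,\Pic_C)[2]$ by a cocycle $\zeta$ with values in $J$. Then $2\zeta$ is a coboundary in $\calJ$, so $2\zeta=\partial(2Q+k\infty^+)$ for some $Q\in J$ and $k\in\{0,1\}$. By \eqref{eq:2eta}, the cocycle $\xi=\zeta-\partial Q+k\eta$ takes values in $\calJ[2]$. Its degree modulo $2$ is $k\chi$, so $\N(\xi)=c^k$ and $d(\xi)=[\zeta]$. Thus $d$ is onto.

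Lemma~\ref{lem:Kummer} shows that $d\circ(x-\alpha)=0$. Conversely, suppose that $d(\xi)=0$. Then a cocycle for $\xi$ has the form $\partial Q+k\eta$ with $Q\in\Pic\Cbar$. Put $R=2Q-k\infty^+$. Then $\partial R=2\xi=0$ in $\calJ$. Since $\partial R$ has degree zero, it also vanishes in $\Pic\Cbar$. So $R\in\Pic_C(K)$, and $\xi=(x-\alpha)(R)$ by Lemma~\ref{lem:Kummer}.

It is clear from the definition that $x-\alpha$ kills $\Pi$. Suppose that $(x-\alpha)(R)=0$. If $\deg R$ is odd, then $c$ is a square, and we may subtract the rational point $\infty^+$. So we may assume that $R=2Q$. By Lemma~\ref{lem:Kummer}, $\partial Q=\partial Q'$ for some $Q'\in\Pic\Cbar$ with $2Q'\in\Z\mm$. Then $Q-Q'\in\Pic_C(K)$, and $R=2(Q-Q')+2Q'$ lies in $\Pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gamma}}

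\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:h}, $h$ identifies $(\Br C/\Br_0C)[2]$ with the subgroup of $\HH^1(K,\Pic_C)[2]$ lying in the image of $h$. By Proposition~\ref{prop:lifting}, the preimage of this subgroup under $d$ is $\fM_C$. Put $\Gamma=h^{-1}\circ d$ on $\fM_C$. By Proposition~\ref{prop:cocycle}, $\Gamma(\xi)$ is the class of any algebra of type I or II attached to $\xi$. By \eqref{eq:CV}, $\Gamma$ extends $\gamma$. Exactness now follows from Proposition~\ref{prop:descent}.

If $K$ is local or global, then $\HH^3(K,\G_m)=0$. So $h$ is onto and $\fM_C=\fM_c$. If elements of norm $c$ exist, then they generate $\fM_c$, and they lie in $\fM_C$ by Proposition~\ref{prop:lifting}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
We have $\fL_c=\fM_C\cap\ker\Upsilon$. By Theorem~\ref{thm:main}, an element of $\ker\gamma$ has the form $(x-\alpha)(R)$ with $R\in\Pic_C(K)$. By Lemma~\ref{lem:theta} and \eqref{eq:theta}, such an element lies in $\fL_c$ exactly when $R\in\Pic C$. The same results show that $\Upsilon$ induces an isomorphism
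\[
\operatorname{coker}\gamma\simeq\frac{\fM_C}{\fL_c+(x-\alpha)(\Pic_C(K))}
\stackrel{\sim}\To\frac{\Upsilon(\fM_C)}{\Br(C/K)}\subseteq\Br_0C .
\]
By Proposition~\ref{prop:lifting}(1), this isomorphism is $\iota^*-1$. Finally, if $\calA\in\Br C$ is fixed by $\iota$, then $2\calA=\pi^*\pi_*\calA$ is constant. So the class of $\calA$ lies in $(\Br C/\Br_0C)[2]$, and hence in the image of $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}

\begin{proof}[Proof of (1)]
If $R\in\Pic^1_C(K)$, then $(x-\alpha)(R)$ has norm $c$ and lies in $\ker\Gamma$. So every fiber of $\Gamma$ contains an element of norm $c$. This proves the first assertion.

For the second, let $C_0$ be a hyperelliptic curve of genus $g$ over $\CC$, with function field $F_0$. Choose $f_1,\dots,f_{2g}\in F_0^\times$ with even divisors whose halves give a basis of $J[2]$. The quadratic characters $\chi_i\colon G_{F_0}\to\frac12\Z/\Z$ of the $f_i$ are linearly independent. Put
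\[
K=\CC((t_1))\cdots((t_{2g})),\qquad C=(C_0)_K,\qquad \calA=\sum_i(t_i,f_i)_2\in(\Br C)[2].
\]
Let $b\in\Br K$. It suffices to show that $\calA+b$ has index at least $2^g$ over the field $F=F_0((t_1))\cdots((t_{2g}))$, which contains $\kk(C)$.

We have $G_F=G_{F_0}\times\Lambda$, where $\Lambda=G_K\simeq\widehat\Z^{2g}$, and $\Br F=\HH^2(G_F,\Q/\Z)$. Commutators in the central extension defined by $\calA+b$ give a biadditive pairing $\Lambda\times G_F\to\Q/\Z$. The class $b$ is inflated from $\Lambda$, so for $\tau=(\tau_i)\in\Lambda$ the character $\langle\tau,\cdot\rangle$ restricts to $\sum\tau_i\chi_i$ on $G_{F_0}$. In particular, this character determines $\tau$ modulo $2\Lambda$.

Let $H\subseteq G_F$ be an open subgroup of index $e$ on which $\calA+b$ vanishes. For $\tau\in\Lambda\cap H$, the character $\langle\tau,\cdot\rangle$ is trivial on $H$. At most $e$ characters of $G_F$ are trivial on $H$. On the other hand, the image of $\Lambda\cap H$ in $\Lambda/2\Lambda$ has at least $2^{2g}/e$ elements. Therefore $e^2\ge2^{2g}$.
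\end{proof}

\begin{proof}[Proof of (2)]
Let $f\in\Q_p[x]$ be a product of $g+1$ distinct monic irreducible quadratics, not all defining the same field. Every quadratic extension of $\Q_p$ splits the nonzero class $A\in(\Br\Q_p)[2]$. By \eqref{eq:M}, $A=\Upsilon(\xi)$ for some $\xi\in\HH^1(\Q_p,M)$. The norm groups of two distinct quadratic extensions generate $\Q_p^\times$. After changing $\xi$ by an element of $\fL$, we may therefore assume that $\N(\xi)=1$.

Now let $K=\Q_p((t))$, and let $C$ be the curve $y^2=tf(x)$, so that $E=\Q_p((\sqrt t))$. By Witt's theorem \cite[\S6.3]{GS}, each $B\in\Br E$ is uniquely the sum of a class from $\Br\Q_p$ and a cyclic algebra $(\psi,\sqrt t)$ with $\psi\in\HH^1(\Q_p,\Q/\Z)$. The order of $\psi$ divides that of $B$, and
\[
\iota^*B-B=(\psi,-1)\in\Br\Q_p\subset\Br E .
\]
Use local class field theory to view $\psi$ as a character of $\Q_p^\times$ of finite order. Then $(\psi,-1)$ has invariant $\psi(-1)$, so \eqref{eq:B} holds exactly when $\psi(-1)\neq0$. Such characters exist, so $\xi\in\fM_C$.

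Let $\calA\in\Br C$ be any lift of $\Gamma(\xi)$. By Proposition~\ref{prop:lifting}(1), its restriction $B$ to $\Spec E$ satisfies \eqref{eq:B}. The corresponding $\psi$ is nonzero on $-1$, and so it is faithful on $\mu_{2^r}\subset\Q_p^\times$. Thus $2^r$ divides the orders of $\psi$, $B$ and $\calA$. In particular, $\Gamma(\xi)\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curves over global fields}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\fw\in\HH^1(K,J[2])$ be the class of $\sigma\mapsto[\sigma\omega-\omega]$, for any $\omega\in\Omega$. The image of $\HH^1(K,J[2])$ in $\fM$ is $\ker\N$. We need two results of Poonen and Schaefer, valid over any field of characteristic not $2$. First, the composite $\HH^1(K,J[2])\to\fM\to\Br K$ is cup product with $\fw$ under the Weil pairing \cite[Proposition 10.3]{PS}. Second, $\fw=0$ exactly when $\Omega$ has a Galois-stable unordered partition into two sets of odd size \cite[Lemma 11.2]{PS}.

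\begin{lemma}\label{lem:cycles}
A permutation of $\Omega$ preserves no unordered partition into two sets of odd size if and only if $g$ is odd and all its cycles have even length.
\end{lemma}

\begin{proof}
A cycle of odd length and its complement form such a partition. Suppose that all cycles have even length. A stable subset then has even size, so the two parts would have to be exchanged. Partitions whose parts are exchanged do exist, and their parts have size $g+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The group $\Br(C/K)$ is finite, by \eqref{eq:theta} and the Mordell--Weil theorem. Also $\ker\N$ has index at most $2$ in $\fM_C=\fM_c$. By Corollary~\ref{cor:gamma}, the cokernel of $\gamma$ is therefore infinite if and only if the group
\[
V=\HH^1(K,J[2])\cup\fw\subseteq(\Br K)[2]
\]
is infinite. Let $v$ be a finite place unramified in $L$. The restriction $\fw_v$ is nonzero exactly when Frobenius at $v$ acts as in Lemma~\ref{lem:cycles}.

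If no element of the Galois group acts in this way, then all classes in $V$ are trivial outside one finite set of places. So $V$ is finite.

Otherwise, Chebotarev's theorem gives infinitely many unramified $v$ with $\fw_v\ne0$. For each of them, local Tate duality provides $\zeta_v\in\HH^1(K_v,J[2])$ with $\zeta_v\cup\fw_v\neq0$. The module $J[2]$ is self-dual, and the decomposition group of $v$ acts on it through a cyclic group. Hence $\HH^1(K,J[2])\to\HH^1(K_v,J[2])$ is onto \cite[Theorem 9.2.3]{NSW}. So for each of these $v$ some class in $V$ is nontrivial at $v$. A single Brauer class is nontrivial at only finitely many places, so $V$ is infinite.
\end{proof}

\end{document}
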